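\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
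\newcommand{\tens}{\boxtimes}
\newcommand{\til}{\widetilde}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\sep}{\mathrm{Sep}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\title[Completions of arbitrary vertex tensor categories]{Direct limit completions of arbitrary vertex tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69, 18M15, 81R10}

\begin{document}

\begin{abstract}
We prove that the direct limit completion of a vertex tensor category $\cC$ is a vertex tensor category extending $\cC$ if and only if the tensor products of $\cC$ keep their universal property in the completion. The finite generation and closure hypotheses of Creutzig--McRae--Yang and McRae--Negron are not needed. The remaining condition cannot be dropped: we construct an abelian vertex tensor category of finite-length modules, closed under contragredients, whose completion does not even have tensor products. On the other hand, when $\cC$ is closed under quotients and contragredients, the modules in the completion that are separated by homomorphisms to $\cC$ always form a vertex tensor category.
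\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The tensor category theory of Huang, Lepowsky and Zhang \cite{HLZ} allows one to study a vertex operator algebra $A$ through a subalgebra $V$. If $A$ lies in a vertex tensor category $\cC$ of $V$-modules, then it is a commutative algebra in $\cC$, and its representations can be treated categorically \cite{HKL, CKM}. Many extensions are too large for this, being only infinite sums of modules in $\cC$. So one wants to know whether the direct limit completion $\ind(\cC)$, formed inside the category of generalized $V$-modules, is again a vertex tensor category.

Creutzig, McRae and Yang \cite[Theorem 1.1]{CMY} proved that it is, provided that $\cC$ consists of finitely generated grading-restricted modules, is closed under submodules, quotients and finite direct sums, and satisfies the following \emph{image condition}: every intertwining operator of type $\binom{X}{W_1\,W_2}$, with $W_1,W_2$ in $\cC$ and $X$ in $\ind(\cC)$, has its image in $\cC$. After Huang \cite{Hu} constructed the tensor structure on the $C_1$-cofinite modules of every vertex operator algebra, McRae and Negron \cite{MN} removed the grading restrictions and the closure under submodules. To our knowledge, theirs is the most general result so far. It still requires finite generation, closure under quotients and finite direct sums, and the image condition.

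In this paper we determine which of these hypotheses are needed. For any category $\cC$ of generalized $V$-modules, we let $\ind(\cC)$ be the category of quotients of direct sums of modules in $\cC$. This is the category of \cite{CMY, MN} when $\cC$ is closed under quotients and finite direct sums. We say that a generalized module has \emph{bounded type} if its $L(0)$-Jordan blocks have bounded size and its conformal weights have only finitely many imaginary parts. This is weaker than the standing assumption of real weights and bounded Jordan blocks in \cite[Part V]{HLZ}, and it holds for every finitely generated module. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $V$ be a conformal vertex algebra and $\cC$ any vertex tensor category of generalized $V$-modules of bounded type. The following are equivalent:
\begin{enumerate}
\item The category $\ind(\cC)$ is a vertex tensor category extending $\cC$.
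\item Every intertwining operator of type $\binom{X}{W_1\,W_2}$, with $W_1,W_2$ in $\cC$ and $X$ in $\ind(\cC)$, factors through the tensor product $W_1\tens W_2$ of $\cC$.
\end{enumerate}
When they hold, the tensor product of $\ind(\cC)$ preserves colimits in each variable. If $\cC$ is closed under quotients, then \textup{(2)} is equivalent to the image condition.
\end{thm}

The substance is that (2) implies (1), and this implication contains the main vertex algebraic theorems of \cite{CMY} and \cite{MN}. In those papers the associativity isomorphisms come from a Fubini theorem for iterated direct limits and from a localization of the abstract ind-completion, and both arguments use finite generation. We instead write modules as quotients of direct sums. The two kernels to be compared are then described by the vanishing of a product and of an iterate of intertwining operators, and these are the same function. As $\cC$ need not be closed under quotients, the theorem also shows that convergence and associativity need only be checked on a generating class closed under tensor products.

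One would most like to discard condition (2) as well. This is impossible, even when all the other hypotheses of \cite{CMY} hold.

\begin{thm}\label{thm:counter}
There is a simple, strongly finitely generated vertex operator algebra $V$ of CFT type and a vertex tensor category $\cC$ of grading-restricted generalized $V$-modules such that:
\begin{enumerate}
\item Every module in $\cC$ has finite length and real conformal weights.
\item The category $\cC$ is closed under submodules, quotients and finite direct sums.
\item Some pair of simple modules in $\cC$ has no tensor product in $\ind(\cC)$.
\end{enumerate}
Moreover, one can arrange either that $\cC$ is closed under contragredients or that $V$ is self-contragredient.
\end{thm}

The example rests on the contragredient of the Virasoro Verma module with $c=1$ and $h=0$. It receives an intertwining operator from two generic Verma modules, although none of its finite-length submodules does. Proposition \ref{prop:obstruction} shows that, for finite-length categories, a target with no simple quotient such as this one is the only possible obstruction.

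Removing such targets gives a theorem with no condition on intertwining operators. Let $\sep(\cC)$ consist of those $X$ in $\ind(\cC)$ for which the homomorphisms from $X$ to modules in $\cC$ have zero common kernel. It contains all direct sums of modules in $\cC$.

\begin{thm}\label{thm:sep}
Let $\cC$ be a vertex tensor category of generalized $V$-modules of bounded type that is closed under quotients.
\begin{enumerate}
\item If $\cC$ has internal Homs, then $\sep(\cC)$ is a vertex tensor category extending $\cC$. This applies if $\cC$ is rigid, and if $\cC$ is a category of grading-restricted modules for a vertex operator algebra that is closed under contragredients.
\item If $\cC$ is closed under submodules and finite direct sums and has enough injectives, then $\ind(\cC)=\sep(\cC)$, and this is a vertex tensor category extending $\cC$.
\end{enumerate}
\end{thm}

We do not know whether condition (2) of Theorem \ref{thm:main} can fail when $\cC$ is rigid, or when $V$ is simple and self-contragredient and $\cC$ is at the same time closed under contragredients.

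Section \ref{sec:vtc} fixes the definitions and proves a uniqueness lemma for series expansions. Sections \ref{sec:products} and \ref{sec:assoc} construct vertex tensor category structure on suitable subcategories of $\ind(\cC)$, and in particular prove Theorem \ref{thm:main}. Section \ref{sec:sep} proves Theorem \ref{thm:sep}. Section \ref{sec:examples} gives two applications and the examples for Theorem \ref{thm:counter}.

\section{Vertex tensor categories}\label{sec:vtc}

Throughout, $V$ is a conformal vertex algebra in the sense of \cite[Part I]{HLZ}, that is, a vertex operator algebra without the grading restriction conditions. A \emph{module} is a generalized $V$-module: a weak module $X=\bigoplus_{h\in\CC}X_{[h]}$ graded by generalized $L(0)$-eigenspaces. We write $X'=\bigoplus_h X_{[h]}^*$ and $\overline{X}=\prod_h X_{[h]}$, with projections $\pi_h:\overline{X}\to X_{[h]}$. A homomorphism $f$ extends to a map $\overline{f}$ of completions. Categories of modules are full and closed under isomorphism.

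The nilpotent part of $L(0)$ is a module endomorphism, and the weights of a finitely generated module lie in finitely many cosets of $\mathbb{Z}$. So finitely generated modules have bounded type.

Intertwining operators are the logarithmic ones of \cite[Part II]{HLZ}. An intertwining operator of type $\binom{X_3}{X_1\,X_2}$ is thus a map
\[
\cY: X_1\otimes X_2\to X_3[\log x]\{x\},
\]
and each power of $x$ in $\cY(b_1,x)b_2$ occurs with finitely many powers of $\log x$. We write $\cV^{X_3}_{X_1,X_2}$ for the space of these operators. The coefficients of all the series $\cY(b_1,x)b_2$ span a submodule $\im\cY$, and $\cY$ is \emph{surjective} if $\im\cY=X_3$. The commutator formula shows that
\[
N(\cY)=\{b_2\in X_2\mid \cY(b_1,x)b_2=0\text{ for all }b_1\in X_1\}
\]
is a submodule of $X_2$. We use three facts from \cite[Part II]{HLZ}.
\begin{itemize}
\item[(F1)] The formula $(\Omega\cY)(b_2,x)b_1=e^{xL(-1)}\cY(b_1,e^{\pi i}x)b_2$ defines a natural isomorphism $\Omega:\cV^{X_3}_{X_1,X_2}\to\cV^{X_3}_{X_2,X_1}$.
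\item[(F2)] If $b_1,b_2$ are homogeneous of weights $h_1,h_2$, then $\pi_h(\cY(b_1,x)b_2)=x^{h-h_1-h_2}q_h(\log x)$ for a polynomial $q_h$. If the $L(0)$-Jordan blocks of the three modules have size at most $K$, then $\deg q_h\leq 3K-3$.
\item[(F3)] For grading-restricted modules of a vertex operator algebra, there is a natural isomorphism $\cV^{X_3}_{X_1,X_2}\cong\cV^{X_2'}_{X_1,X_3'}$.
\end{itemize}

A \emph{tensor product} of $W_1$ and $W_2$ in a category $\cC$ is a module $W_1\tens W_2$ in $\cC$ with an intertwining operator $\cY_{W_1,W_2}$ of type $\binom{W_1\tens W_2}{W_1\,W_2}$ that has the following universal property. Each intertwining operator of type $\binom{W_3}{W_1\,W_2}$ with $W_3$ in $\cC$ \emph{factors through} $W_1\tens W_2$, that is, equals $f\circ\cY_{W_1,W_2}$ for a homomorphism $f$, and $f$ is unique. The tensor product of homomorphisms is defined by
\[
(f_1\tens f_2)\circ\cY_{W_1,W_2}=\cY_{\til{W}_1,\til{W}_2}\circ(f_1\otimes f_2).
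\]
When tensor products exist, there are natural isomorphisms $l$, $r$ and $\cR$ with
\begin{equation}\label{eqn:lrR}
l_W\circ\cY_{V,W}=Y_W,\qquad r_W\circ\cY_{W,V}=\Omega Y_W,\qquad \cR_{W_1,W_2}\circ\cY_{W_1,W_2}=\Omega\cY_{W_2,W_1}.
\end{equation}
This follows from (F1) and the fact that $(W,Y_W)$ is a tensor product of $V$ and $W$ in any category containing $W$.

The product of two intertwining operators \emph{converges} if the series
\[
\cY_1(w_1,z_1)\cY_2(w_2,z_2)w_3=\sum_{h\in\CC}\cY_1(w_1,z_1)\pi_h\big(\cY_2(w_2,z_2)w_3\big)
\]
converges absolutely, against each vector in the graded dual of the target, to an element of the completion of the target. This is required for $|z_1|>|z_2|>0$ and all branches of the logarithms. Convergence of an iterate $\cY^1(\cY^2(w_1,z_0)w_2,z_2)w_3$ for $|z_2|>|z_0|>0$ is defined in the same way. Composing the outer operator with a homomorphism preserves convergence.

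\begin{defi}\label{def:vtc}
A category $\cC$ of modules containing $V$ is a \emph{vertex tensor category} if:
\begin{itemize}
\item[(T1)] Any two modules in $\cC$ have a tensor product in $\cC$, and $\cY_{W_1,W_2}$ is surjective.
\item[(T2)] Products and iterates of intertwining operators among modules in $\cC$ converge.
\item[(T3)] There are natural isomorphisms $\cA_{W_1,W_2,W_3}:W_1\tens(W_2\tens W_3)\to(W_1\tens W_2)\tens W_3$ with $\overline{\cA}\circ\sP=\sI$, where
\begin{align*}
\sP(w_1,w_2,w_3)&=\cY_{W_1,W_2\tens W_3}(w_1,r_1)\cY_{W_2,W_3}(w_2,r_2)w_3,\\
\sI(w_1,w_2,w_3)&=\cY_{W_1\tens W_2,W_3}\big(\cY_{W_1,W_2}(w_1,r_1-r_2)w_2,r_2\big)w_3.
\end{align*}
Here $\sP$ and $\sI$ are regarded as functions of real $r_1>r_2>r_1-r_2>0$, computed with real logarithms.
\item[(T4)] With $\cA$ and the isomorphisms \eqref{eqn:lrR}, $\cC$ is a braided monoidal category with unit $V$ and twist $e^{2\pi iL(0)}$.
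\end{itemize}
A vertex tensor category $\cD\supseteq\cC$ \emph{extends} $\cC$ if each $(W_1\tens W_2,\cY_{W_1,W_2})$ is also a tensor product in $\cD$.
\end{defi}

\begin{rem}
This is the structure described in \cite[Section 2]{CMY}. The $P(z)$-tensor products and their structure isomorphisms are obtained from it as at the end of \cite[Section 6]{CMY}, following \cite[Sections 3.5 and 3.6]{CKM}. Surjectivity in (T1) is automatic if $\cC$ is closed under quotients, by the uniqueness in the universal property.

For $\cD$ to extend $\cC$, it is enough that $\cC$ be closed under the tensor product of $\cD$. So our notion of extension is no stronger than asking the inclusion to be monoidal in some way.
\end{rem}

We will need to recover the terms of a product or iterate from its sum. For real exponents, the next lemma is essentially the unique expansion property of \cite[Part V]{HLZ}.

\begin{lem}\label{lem:unique}
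Let $S\subseteq\CC$ lie on finitely many horizontal lines, and let $p_h$, for $h\in S$, be polynomials of degree at most $n$. Suppose that $\sum_{h\in S}p_h(\zeta)e^{h\zeta}$ converges absolutely on a half-plane $\re\zeta<\sigma_0$ and vanishes on a non-empty open real interval in it. Then every $p_h$ is zero.
\end{lem}
\begin{proof}
Write $p_h(\zeta)=\sum_k a_{h,k}\zeta^k$ and take $\sigma<\sigma_0$. Each $a_{h,k}$ is a linear combination of the values $p_h(\sigma+ij)$, $0\leq j\leq n$, with coefficients independent of $h$. The ratios $|e^{h(\sigma+ij)}/e^{h\sigma}|$ take finitely many values. Hence $\sum_{h,k}|a_{h,k}e^{h\sigma}|<\infty$. As $\sigma$ is arbitrary, the series converges locally uniformly, so its sum is analytic and vanishes identically.

Setting $\zeta=\sigma+i\theta$ gives a finite sum
\[
\sum_{\tau,k}e^{-\tau\theta}(\sigma+i\theta)^kf_{\tau,k}(\theta)=0,\qquad f_{\tau,k}(\theta)=\sum_{\im h=\tau}a_{h,k}e^{h\sigma}e^{i\theta\re h},
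\]
in which every $f_{\tau,k}$ is bounded. If some $a_{h,k}$ is non-zero, choose one with $\tau=\im h$ minimal, and then with $k$ maximal. Then $f_{\tau,k}(\theta)\to0$ as $\theta\to+\infty$. So
\[
a_{h,k}e^{h\sigma}=\lim_{T\to\infty}\frac{1}{T}\int_0^Tf_{\tau,k}(\theta)e^{-i\theta\re h}\,d\theta=0,
\]
a contradiction.
\end{proof}

\section{Tensor products in the direct limit completion}\label{sec:products}

In Sections \ref{sec:products}--\ref{sec:sep}, $\cC$ is a vertex tensor category of modules of bounded type.

Let $\cC_\oplus$ be the class of modules given as direct sums of modules in $\cC$. A \emph{presentation} of a module $X$ is a surjection $P\to X$ with $P$ in $\cC_\oplus$. Thus $\ind(\cC)$ consists of the modules that have a presentation. It is closed under direct sums and quotients, hence under all colimits. If $\cC$ is closed under quotients and finite direct sums, then $\ind(\cC)$ consists of the modules that are unions of submodules in $\cC$, as in \cite[Section 4]{CMY}.

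For $P=\bigoplus_iW_i$ and $Q=\bigoplus_jU_j$ in $\cC_\oplus$, set
\begin{equation}\label{eqn:sums}
P\tens Q=\bigoplus_{i,j}W_i\tens U_j,\qquad\cY_{P,Q}=\bigoplus_{i,j}\cY_{W_i,U_j}.
\end{equation}
The operator $\cY_{P,Q}$ is surjective. Since each vector lies in finitely many summands, products and iterates of these operators converge. The direct sum $\cA_{P_1,P_2,P_3}$ of the associativity isomorphisms of $\cC$ satisfies $\overline{\cA}\circ\sP=\sI$.

\begin{lem}\label{lem:coeffs}
Let $P_1,P_2,P_3$ be in $\cC_\oplus$, let $w_i\in P_i$ be homogeneous, and let $X$ be any module.
\begin{enumerate}
\item If $g:P_1\tens(P_2\tens P_3)\to X$ is a homomorphism with $\overline{g}(\sP(w_1,w_2,w_3))=0$, then $g(\cY_{P_1,P_2\tens P_3}(w_1,x)u)=0$ for every coefficient $u$ of $\cY_{P_2,P_3}(w_2,x)w_3$.
\item If $g:(P_1\tens P_2)\tens P_3\to X$ is a homomorphism with $\overline{g}(\sI(w_1,w_2,w_3))=0$, then $g(\cY_{P_1\tens P_2,P_3}(u,x)w_3)=0$ for every coefficient $u$ of $\cY_{P_1,P_2}(w_1,x)w_2$.
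\end{enumerate}
\end{lem}
\begin{proof}
For (1), put $\cY=g\circ\cY_{P_1,P_2\tens P_3}$ and let $h_i$ be the weight of $w_i$. Fix a homogeneous $b'\in X'$ and $r_1>0$. By (F2),
\[
\big\langle b',\cY(w_1,r_1)\pi_h\big(\cY_{P_2,P_3}(w_2,e^\zeta)w_3\big)\big\rangle=p_h(\zeta)e^{(h-h_2-h_3)\zeta}
\]
for polynomials $p_h$. Only finitely many summands of $P_2$, $P_3$ and $P_2\tens P_3$ are involved, and they have bounded type. So the $p_h$ have bounded degree, and the $h$ with $p_h\neq0$ lie on finitely many horizontal lines.

The sum over $h$ converges absolutely for $\re\zeta<\ln r_1$, and it vanishes for real $\zeta$ with $r_1/2<e^\zeta<r_1$. By Lemma \ref{lem:unique}, every $p_h$ is zero. This says that $\langle b',\cY(w_1,r_1)u\rangle=0$ for every coefficient $u$ of $\cY_{P_2,P_3}(w_2,x)w_3$. By (F2), this expression is a power of $r_1$ times a polynomial in $\ln r_1$. It vanishes for all $r_1>0$, so $\langle b',\cY(w_1,x)u\rangle=0$.

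For (2), use the same argument with $r_2$ fixed and $e^\zeta=r_1-r_2$ ranging over $(0,r_2)$.
\end{proof}

To prove Theorems \ref{thm:main} and \ref{thm:sep} together, we work with an intermediate category.

\begin{assum}\label{assum:D}
The category $\cD$ satisfies $\cC\subseteq\cD\subseteq\ind(\cC)$ and the following conditions:
\begin{itemize}
\item[(D1)] Every intertwining operator of type $\binom{X}{W_1\,W_2}$, with $W_1,W_2$ in $\cC$ and $X$ in $\cD$, factors through $W_1\tens W_2$.
\item[(D2)] If $Z$ is in $\ind(\cC)$ and the homomorphisms from $Z$ to modules in $\cD$ have zero common kernel, then $Z$ is in $\cD$.
\item[(D3)] If $\cY$ has type $\binom{X}{W\,Z}$ with $W$ in $\cC$, $Z$ in $\ind(\cC)$ and $X$ in $\cD$, then $Z/N(\cY)$ is in $\cD$.
\end{itemize}
\end{assum}

Conditions (D2) and (D3) are automatic for $\cD=\ind(\cC)$. Condition (D3) is modeled on the hypothesis of Day's reflection theorem \cite{Day}, although we do not use that theorem.

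By (D2), $\cD$ contains $\cC_\oplus$. By (D1), the pair \eqref{eqn:sums} is a tensor product of $P$ and $Q$ in $\cD$. Also, (D3) holds with $W$ replaced by any $P=\bigoplus_iW_i$ in $\cC_\oplus$. Indeed, $N(\cY)=\bigcap_iN(\cY|_{W_i\otimes Z})$, so (D2) applies to $Z/N(\cY)$.

\begin{prop}\label{prop:T12}
Under Assumption \ref{assum:D}, the category $\cD$ satisfies \textup{(T1)} and \textup{(T2)}.
\end{prop}
\begin{proof}
Let $p_i:P_i\to X_i$ be presentations of modules $X_1,X_2$ in $\cD$. Each intertwining operator $\cY$ of type $\binom{X}{X_1\,X_2}$ with $X$ in $\cD$ determines a homomorphism $g_\cY:P_1\tens P_2\to X$ with
\[
g_\cY\circ\cY_{P_1,P_2}=\cY\circ(p_1\otimes p_2).
\]
Define $X_1\tens X_2=(P_1\tens P_2)/\bigcap_\cY\Ker g_\cY$, with quotient map $q$. This module is in $\cD$ by (D2).

If $p_1(w_1)=0$ or $p_2(w_2)=0$, then every $g_\cY$ kills the coefficients of $\cY_{P_1,P_2}(w_1,x)w_2$. Hence $q\circ\cY_{P_1,P_2}$ descends to a surjective intertwining operator $\cY_{X_1,X_2}$ of type $\binom{X_1\tens X_2}{X_1\,X_2}$. Each $\cY$ factors through it by construction, and uniquely so by surjectivity. This proves (T1). On $\cC_\oplus$ we identify this tensor product with \eqref{eqn:sums}.

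Now take presentations of three modules $X_1,X_2,X_3$ in $\cD$. Since the tensor product intertwining operators are surjective, so are the homomorphisms
\begin{equation}\label{eqn:qLR}
q_L=p_1\tens(p_2\tens p_3),\qquad q_R=(p_1\tens p_2)\tens p_3.
\end{equation}
Term by term, $\overline{q_L}$ carries the series $\cY_{P_1,P_2\tens P_3}(w_1,z_1)\cY_{P_2,P_3}(w_2,z_2)w_3$ to
\[
\cY_{X_1,X_2\tens X_3}(p_1(w_1),z_1)\cY_{X_2,X_3}(p_2(w_2),z_2)p_3(w_3).
\]
So the latter converges. By two applications of the universal property, any product of intertwining operators in $\cD$ with inputs $X_1,X_2,X_3$ is the image of this one under a homomorphism, so it converges too. Iterates are treated in the same way using $q_R$.
\end{proof}

\section{The direct limit completion as a vertex tensor category}\label{sec:assoc}

We keep Assumption \ref{assum:D}. The main step is the construction of the associativity isomorphisms.

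\begin{prop}\label{prop:assoc}
For $X_1,X_2,X_3$ in $\cD$, there is a unique homomorphism
\[
\cA_{X_1,X_2,X_3}:X_1\tens(X_2\tens X_3)\to(X_1\tens X_2)\tens X_3
\]
with $\overline{\cA}\circ\sP=\sI$. It is an isomorphism, and it is natural in $X_1,X_2,X_3$.
\end{prop}
\begin{proof}
Choose presentations $p_i:P_i\to X_i$ with kernels $K_i$. Write
\[
L=P_1\tens(P_2\tens P_3),\qquad R=(P_1\tens P_2)\tens P_3,
\]
and let $q_L,q_R$ be the surjections \eqref{eqn:qLR}. Call a homomorphism $g:L\to X$, with $X$ in $\cD$, \emph{admissible} if $\overline{g}(\sP(w_1,w_2,w_3))=0$ whenever $w_i\in K_i$ for at least one $i$. Define admissible homomorphisms $R\to X$ in the same way using $\sI$. Both $q_L$ and $q_R$ are admissible.

We claim that every admissible $g:L\to X$ factors through $q_L$. Put $\cY=g\circ\cY_{P_1,P_2\tens P_3}$. The $K_i$ are graded and $\cY_{P_2,P_3}$ is surjective, so Lemma \ref{lem:coeffs}(1) gives two statements:
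\begin{itemize}
\item[(a)] $\cY(w_1,x)=0$ for $w_1\in K_1$.
\item[(b)] If $w_2\in K_2$ or $w_3\in K_3$, then the coefficients of $\cY_{P_2,P_3}(w_2,x)w_3$ lie in $N(\cY)$.
\end{itemize}
Let $s:P_2\tens P_3\to Z=(P_2\tens P_3)/N(\cY)$ be the quotient map. By (D3), applied with $P_1$ in place of $W$, the module $Z$ is in $\cD$. By (b), $s\circ\cY_{P_2,P_3}$ descends to an intertwining operator of type $\binom{Z}{X_2\,X_3}$, which equals $f\circ\cY_{X_2,X_3}$ for some homomorphism $f$. Surjectivity of $\cY_{P_2,P_3}$ gives $s=f\circ(p_2\tens p_3)$, and so
\[
\Ker(p_2\tens p_3)\subseteq N(\cY).
\]
By this inclusion and (a), $\cY$ descends to an intertwining operator of type $\binom{X}{X_1\ \,X_2\tens X_3}$. That operator equals $\til{g}\circ\cY_{X_1,X_2\tens X_3}$ for some homomorphism $\til{g}$, and then $g=\til{g}\circ q_L$ by surjectivity of $\cY_{P_1,P_2\tens P_3}$. This proves the claim.

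Likewise, every admissible $g:R\to X$ factors through $q_R$. Here one takes $\cY=g\circ\cY_{P_1\tens P_2,P_3}$, uses Lemma \ref{lem:coeffs}(2), and replaces $N(\cY)$ by
\[
N(\Omega\cY)=\{u\in P_1\tens P_2\mid\cY(u,x)=0\}.
\]

Since $\overline{\cA_{P_1,P_2,P_3}}\circ\sP=\sI$, both $q_R\circ\cA_{P_1,P_2,P_3}$ and $q_L\circ\cA_{P_1,P_2,P_3}^{-1}$ are admissible. Hence $\cA_{P_1,P_2,P_3}$ maps $\Ker q_L$ onto $\Ker q_R$. It therefore induces an isomorphism $\cA_{X_1,X_2,X_3}$, and this satisfies $\overline{\cA}\circ\sP=\sI$.

If a homomorphism $g$ out of $X_1\tens(X_2\tens X_3)$ satisfies $\overline{g}\circ\sP=0$, then $g\circ q_L=0$ by Lemma \ref{lem:coeffs}(1), so $g=0$. This proves uniqueness. It also proves naturality, because for homomorphisms $f_i:X_i\to\til{X}_i$ both
\[
((f_1\tens f_2)\tens f_3)\circ\cA_{X_1,X_2,X_3}\quad\text{and}\quad\cA_{\til{X}_1,\til{X}_2,\til{X}_3}\circ(f_1\tens(f_2\tens f_3))
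\]
send $\sP(b_1,b_2,b_3)$ to $\sI(f_1(b_1),f_2(b_2),f_3(b_3))$.
\end{proof}

\begin{thm}\label{thm:D}
Under Assumption \ref{assum:D}, $\cD$ is a vertex tensor category extending $\cC$, and the inclusion $\cC\to\cD$ is braided monoidal.
\end{thm}
\begin{proof}
Propositions \ref{prop:T12} and \ref{prop:assoc} give (T1)--(T3), and (D1) says that the tensor products of $\cC$ are tensor products in $\cD$. The natural isomorphisms $l$, $r$, $\cR$ and $\cA$ of $\cD$ restrict to those of $\cC$, since they are determined by the same formulas.

It remains to check the triangle, pentagon, hexagon and balancing identities. Each asserts the equality of two natural transformations out of an iterated tensor product of modules $X_1,\dots,X_n$, and each holds when all the $X_i$ are in $\cC$. By naturality, the two sides agree on the image of the corresponding tensor product of any homomorphisms $W_i\to X_i$ with $W_i$ in $\cC$. These images span, because each $X_i$ has a presentation and the tensor product intertwining operators are surjective. So the identities hold in $\cD$.
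\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statement (1) implies (2) by definition. If (2) holds, then $\cD=\ind(\cC)$ satisfies Assumption \ref{assum:D}, and Theorem \ref{thm:D} gives (1).

An intertwining operator on a direct sum is the same as a family of intertwining operators on the summands. An intertwining operator on a quotient is the same as one that kills the kernel. So, by the universal property, $\tens$ preserves direct sums and cokernels in each variable, and hence all colimits.

Finally, if $\im\cY$ is in $\cC$, then $\cY$ factors through $W_1\tens W_2$. Conversely, if $\cY$ factors through $W_1\tens W_2$, then $\im\cY$ is a quotient of this module.
\end{proof}

\section{The separated completion}\label{sec:sep}

Recall that $\sep(\cC)$ consists of the modules in $\ind(\cC)$ whose homomorphisms to modules in $\cC$ have zero common kernel.

\begin{lem}\label{lem:sepD}
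The category $\sep(\cC)$ contains $\cC$ and satisfies \textup{(D1)} and \textup{(D2)}.
\end{lem}
\begin{proof}
Only (D1) needs proof. Let $\cY$ have type $\binom{X}{W_1\,W_2}$ with $X$ in $\sep(\cC)$. For each homomorphism $g$ from $X$ to a module in $\cC$, we have $g\circ\cY=f_g\circ\cY_{W_1,W_2}$ for some homomorphism $f_g$. So any linear relation among the coefficients of $\cY_{W_1,W_2}$ holds for the corresponding coefficients of every $g\circ\cY$, and therefore for those of $\cY$.

As $\cY_{W_1,W_2}$ is surjective, there is thus a linear map $f:W_1\tens W_2\to X$ with $f\circ\cY_{W_1,W_2}=\cY$. It is a homomorphism because each $g\circ f=f_g$ is one.
\end{proof}

We say that $\cC$ \emph{has internal Homs} if, for all $W$ and $X$ in $\cC$, the functor
\[
U\mapsto\Hom_V(W\tens U,X)\cong\cV^X_{W,U}
\]
on $\cC$ is representable. If $\cC$ is rigid, it is represented by $W^*\tens X$. If $\cC$ is a category of grading-restricted modules for a vertex operator algebra and is closed under contragredients, then it is represented by $(W\tens X')'$, as in \cite{ALSW}. Indeed, (F3) gives
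\[
\cV^X_{W,U}\cong\cV^{U'}_{W,X'}\cong\Hom_V(W\tens X',U')\cong\Hom_V(U,(W\tens X')').
\]

\begin{proof}[Proof of Theorem \ref{thm:sep}]
For (1), Lemma \ref{lem:sepD} and Theorem \ref{thm:D} leave only (D3) to check. Let $\cY$ have type $\binom{X}{W\,Z}$ as in (D3). Then $N(\cY)=\bigcap_gN(g\circ\cY)$, where $g$ runs over the homomorphisms from $X$ to modules in $\cC$. So by (D2) we may assume that $X$ is in $\cC$.

Let $H$ represent $U\mapsto\cV^X_{W,U}$, with universal element $\cE\in\cV^X_{W,H}$. Choose a presentation $p:P\to Z$. Applying the universal property of $\cE$ to each summand of $P$, we get $f:P\to H$ with
\[
\cY\circ(\Id_W\otimes p)=\cE\circ(\Id_W\otimes f).
\]
Hence $p^{-1}(N(\cY))=f^{-1}(N(\cE))$, so $Z/N(\cY)$ embeds in $H/N(\cE)$. The latter module is in $\cC$, since $\cC$ is closed under quotients. Thus $Z/N(\cY)$ is in $\sep(\cC)$.

For (2), let $X$ be in $\ind(\cC)$ and $0\neq b\in X$. Choose a submodule $W\ni b$ in $\cC$ and an embedding of $W$ into an injective object $J$ of $\cC$. By Zorn's Lemma, the embedding has a maximal extension $g:X_0\to J$ to a submodule $X_0\subseteq X$.

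If $U\subseteq X$ is in $\cC$, then so is $U\cap X_0$. Hence $g|_{U\cap X_0}$ extends to $U$, and $g$ extends to $X_0+U$. By maximality $X_0=X$, and $g(b)\neq0$. Therefore $\ind(\cC)=\sep(\cC)$, and Lemma \ref{lem:sepD} gives condition (2) of Theorem \ref{thm:main}.
\end{proof}

Lemma \ref{lem:sepD} also identifies the obstruction for categories of finite-length modules.

\begin{prop}\label{prop:obstruction}
Suppose that $\cC$ consists of finite-length modules and is closed under submodules, quotients and finite direct sums. Then the conditions of Theorem \ref{thm:main} fail if and only if there is a non-zero surjective intertwining operator of type $\binom{X}{S_1\,S_2}$, where $S_1,S_2$ are simple modules in $\cC$ and $X$ is a module in $\ind(\cC)$ with no simple quotient.
\end{prop}
\begin{proof}
Such an operator violates the image condition. Conversely, suppose that there is none. Here $\ind(\cC)$ is closed under submodules, and its finitely generated objects lie in $\cC$.

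Let $\cY$ be surjective of type $\binom{X}{S_1\,S_2}$, with $S_1,S_2$ simple and $X$ in $\ind(\cC)$. Let $X_0$ be the common kernel of the homomorphisms from $X$ to modules in $\cC$. By Lemma \ref{lem:sepD}, $X/X_0$ is a quotient of $S_1\tens S_2$. So $X=X_0+M$ for some submodule $M$ in $\cC$. A simple quotient of $X/M$ would lie in $\cC$, so the map from $X$ onto it would kill both $X_0$ and $M$. Thus $X/M$ has no simple quotient. By our supposition $X/M=0$, so $X$ is in $\cC$.

Now let $\cY$ have type $\binom{X}{W_1\,W_2}$ with $W_1,W_2$ arbitrary in $\cC$. For a submodule $U\subseteq W_1$, let $M=\im(\cY|_{U\otimes W_2})$. Then $\im\cY/M$ is the image of an intertwining operator on $(W_1/U)\otimes W_2$. The same holds in the second variable. By induction on the lengths of $W_1$ and $W_2$, the module $\im\cY$ has finite length, so it is in $\cC$.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

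We begin with two applications of Theorem \ref{thm:sep}.

\begin{exam}
Let $\cC$ be a vertex tensor category of finitely generated grading-restricted modules for a vertex operator algebra, closed under quotients and contragredients. If $X$ is grading restricted and both $X$ and $X'$ are in $\ind(\cC)$, then $X$ is in $\sep(\cC)$. Indeed, the adjoints of the homomorphisms $W\to X'$, with $W$ in $\cC$, have zero common kernel. So every self-contragredient vertex operator algebra extension of $V$ in $\ind(\cC)$ lies in the vertex tensor category $\sep(\cC)$, whether or not the image condition holds. The same is true of every extension that is a direct sum of modules in $\cC$.
\end{exam}

\begin{exam}
Allen and Wood \cite{AW} construct a vertex tensor category of finite-length weight modules for the $\beta\gamma$ vertex algebra, and show that it has enough injectives. Their duals are graded by both weight and charge. This gives the same notion of convergence as ours, because the charge of a product or iterate is determined by the charges of its inputs. By Theorem \ref{thm:sep}(2), the direct limit completion is a vertex tensor category extending theirs. Here neither the algebra nor its modules are grading restricted.
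\end{exam}

The rest of this section proves Theorem \ref{thm:counter}.

\subsection{Virasoro intertwining operators}

Let $M(h)$ be the Virasoro Verma module of central charge $1$ and lowest weight $h$, with generator $v_h$ and simple quotient $L(1,h)\cong L(1,h)'$. The vertex operator algebra $L(1,0)$ is the universal one at this central charge, so every $M(h)$ is an $L(1,0)$-module. We use the following known results.
\begin{itemize}
\item[(V1)] The module $M(h)$ is simple unless $h=m^2/4$ with $m\in\NN$. In that case its non-zero submodules form a chain $M(m^2/4)\supset M((m+2)^2/4)\supset M((m+4)^2/4)\supset\cdots$. In a non-zero singular vector of level $d$, the monomial $L(-1)^dv_h$ has non-zero coefficient. See \cite{As, IK}.
\item[(V2)] For all $h_1,h_2,h\in\CC$, there is a non-zero intertwining operator of type $\binom{M(h)'}{M(h_1)\,M(h_2)}$. This follows from Li's form \cite[Theorem 2.11]{Li} of the Frenkel--Zhu theorem \cite{FZ}. That theorem identifies the space of such operators with
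\[
\Hom_{\CC[y]}\big(A(M(h_1))\otimes_{\CC[y]}\CC_{h_2},\CC_h\big),
\]
where $\CC[y]$ is the Zhu algebra and $A(M(h_1))\cong\CC[y]\otimes\CC[y]$ as a bimodule.
\end{itemize}

Let $\cY$ have type $\binom{M(h)'}{M(h_1)\,M(h_2)}$. By (F2), $\langle v_h,\cY(v_{h_1},x)v_{h_2}\rangle=\kappa\,x^{h-h_1-h_2}$ for some $\kappa\in\CC$. All other matrix coefficients are computed from this one using the iterate formula and
\[
[L(k),\cY(v_{h_1},x)]=x^k\Big(x\frac{d}{dx}+(k+1)h_1\Big)\cY(v_{h_1},x).
\]
For Poincar\'e--Birkhoff--Witt monomials $a,a_1,a_2$ in the $L(-k)$, $k>0$, of degrees $d,d_1,d_2$, the result is
\begin{equation}\label{eqn:ward}
\langle av_h,\cY(a_1v_{h_1},x)a_2v_{h_2}\rangle=\kappa\,\Phi_{a,a_1,a_2}(h)\,x^{h+d-h_1-d_1-h_2-d_2}.
\end{equation}
Here $\Phi_{a,a_1,a_2}$ is a polynomial that depends on $h_1$ and $h_2$ but not on $\cY$. In particular, $\cY=0$ if $\kappa=0$. For $a=L(-k_1)\cdots L(-k_m)$, the commutator formula gives
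\begin{equation}\label{eqn:Phi}
\Phi_{a,1,1}(h)=\prod_{j=1}^m\big(h+k_jh_1-h_2+k_{j+1}+\dots+k_m\big).
\end{equation}

\begin{lem}\label{lem:generic}
There are $h_1,h_2\in\RR$ such that $M(h_1)$ and $M(h_2)$ are simple and, for every $n\in\NN$, all intertwining operators of type $\binom{L(1,n^2)}{M(h_1)\,M(h_2)}$ are zero.
\end{lem}
\begin{proof}
Fix $h_1\in\RR$ with $M(h_1)$ simple. Regard $L(1,n^2)$ as the submodule of $M(n^2)'$ that annihilates the maximal proper submodule of $M(n^2)$. An operator $\cY$ of the given type satisfies $\langle s_n,\cY(v_{h_1},x)v_{h_2}\rangle=0$, where $s_n\in M(n^2)$ is the singular vector of level $2n+1$.

By \eqref{eqn:ward}, \eqref{eqn:Phi} and (V1), this equation reads $\kappa\,p_n(h_2)=0$ for a polynomial $p_n$ of degree exactly $2n+1$. So it suffices to take $h_2\in\RR$ outside the countable set consisting of the roots of all the $p_n$ and the numbers $m^2/4$.
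\end{proof}

Fix such $h_1$ and $h_2$. Let $\cO$ be the category of finite-length $L(1,0)$-modules whose composition factors are among the $L(1,n^2)$, $n\in\NN$. It is closed under submodules, quotients and contragredients. In the next lemma we produce logarithms by giving a parameter a nilpotent value, a device used for free fields in \cite{Mi}.

\begin{lem}\label{lem:logs}
For each $n\geq1$, there is a module $Z_n$ that is a union of submodules in $\cO$, and an intertwining operator $\cY^{(n)}$ of type $\binom{Z_n}{M(h_1)\,M(h_2)}$, such that the coefficient of $x^{-h_1-h_2}(\log x)^{n-1}$ in $\cY^{(n)}(v_{h_1},x)v_{h_2}$ is non-zero.
\end{lem}
\begin{proof}
Let $M_n$ be the module of central charge $1$ induced from $\CC[t]/(t^n)$, where $L(0)$ acts by $t$ and $L(k)$ acts by zero for $k>0$. Put $Z_n=M_n'$. This module has a filtration with $n$ quotients isomorphic to $M(0)'$. By (V1),
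\[
M(0)'=\bigcup_{j\geq1}\big(M(0)/M(j^2)\big)'
\]
is a union of modules in $\cO$.

A finitely generated submodule $U\subseteq Z_n$ has a finite filtration by quotients of Verma modules, so it is Noetherian by (V1). Hence the quotients of the filtration on $U$ induced from $Z_n$ are finitely generated submodules of $M(0)'$. It follows that $U$ is in $\cO$, and so $Z_n$ is a union of submodules in $\cO$.

For $f\in\CC[t]/(t^n)$, define $\langle a\otimes f,\cY^{(n)}(a_1v_{h_1},x)a_2v_{h_2}\rangle$ to be the coefficient of $t^{n-1}$ in
\[
f(t)\,\Phi_{a,a_1,a_2}(t)\,e^{t\log x}\,x^{d-h_1-d_1-h_2-d_2}.
\]
Lower truncation holds because the weights of $Z_n$ lie in $\NN$.

By (V2), formula \eqref{eqn:ward} with $\kappa=1$ defines an intertwining operator for every $h\in\CC$. Each mode of $L(1,0)$ acts on $M(h)$, in the monomial basis, by a matrix with entries polynomial in $h$. It acts on $M_n$ by the same matrix with $t$ in place of $h$. So each component of the Jacobi identity for \eqref{eqn:ward}, paired with $av_h$ and divided by $x^h$, is a polynomial identity in $h$. Substituting $t$ for $h$ gives the Jacobi identity for $\cY^{(n)}$. The $L(-1)$-derivative property follows in the same way, since $x\frac{d}{dx}e^{t\log x}=te^{t\log x}$.

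Finally, $\langle1\otimes1,\cY^{(n)}(v_{h_1},x)v_{h_2}\rangle=x^{-h_1-h_2}(\log x)^{n-1}/(n-1)!$.
\end{proof}

\subsection{The vertex tensor category}

We now place these modules in a vertex tensor category, using a Heisenberg charge to make the unwanted tensor products vanish.

Let $\cH_\alpha$ be the rank-one Heisenberg vertex operator algebra, with $[\beta(m),\beta(n)]=m\delta_{m+n,0}$ and conformal vector $\frac12\beta(-1)^2\vac+\frac{\alpha}{2}\beta(-2)\vac$. Let $F_\lambda$ be the Fock module on which $\beta(0)=\lambda$, with generator $u_\lambda$. Then $F_\lambda'\cong F_{\alpha-\lambda}$. The space of intertwining operators of type $\binom{F_{\lambda+\mu}}{F_\lambda\,F_\mu}$ is spanned by an operator $\cY_{\lambda,\mu}$ with
\[
\cY_{\lambda,\mu}(u_\lambda,x)u_\mu\in x^{\lambda\mu}\big(u_{\lambda+\mu}+xF_{\lambda+\mu}[[x]]\big).
\]

Choose $\lambda_1,\lambda_2,\lambda_3\in\RR$ linearly independent over $\QQ$, and put $\lambda_S=\sum_{i\in S}\lambda_i$ for $S\subseteq\{1,2,3\}$. We treat two cases at once:
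\begin{itemize}
\item[(A)] $\alpha=\lambda_1+\lambda_2+\lambda_3$, and $\Sigma$ is the set of subsets of $\{1,2,3\}$.
\item[(B)] $\alpha=0$, and $\Sigma$ is the set of subsets of $\{1,2\}$.
\end{itemize}
Let $V=L(1,0)\otimes\cH_\alpha$. It is simple, of CFT type, and strongly generated by two vectors. In case (B) it is self-contragredient.

Write $\langle U\rangle$ for the category of finite direct sums of copies of $U$, and define
\[
\cB_\emptyset=\cB_{123}=\langle L(1,0)\rangle,\quad\cB_1=\cB_{23}=\langle M(h_1)\rangle,\quad\cB_2=\cB_{13}=\langle M(h_2)\rangle,\quad\cB_3=\cB_{12}=\cO.
\]
Let $\cC_S$ consist of the $V$-modules $U\otimes F_{\lambda_S}$ with $U$ in $\cB_S$, and set $\cC=\bigoplus_{S\in\Sigma}\cC_S$.

The modules in $\cC$ are grading restricted and have finite length and real weights. Every submodule of $U\otimes F_\lambda$ has the form $U_0\otimes F_\lambda$, and the $\lambda_S$ are distinct. So $\cC$ is closed under submodules, quotients and finite direct sums. In case (A), taking contragredients exchanges $\cC_S$ with $\cC_{S^c}$, where $S^c$ is the complement of $S$. So in that case $\cC$ is closed under contragredients and $\cC_{123}=\langle V'\rangle$.

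\begin{prop}\label{prop:example}
In both cases, $\cC$ is a vertex tensor category.
\end{prop}
\begin{proof}
We first determine the tensor products. Let $S,T\in\Sigma$ be non-empty, and suppose that there is a non-zero intertwining operator of type $\binom{W_3}{W_1\,W_2}$ with $W_1$ in $\cC_S$, $W_2$ in $\cC_T$ and $W_3$ in $\cC_Q$. The commutator formula for $\beta(0)$ gives $\lambda_Q=\lambda_S+\lambda_T$, so $Q$ is the disjoint union of $S$ and $T$.

Suppose that $|Q|=2$. Passing to composition factors, we may assume that the three modules are simple. By \cite[Theorem 2.10]{ADL}, the space of intertwining operators among them is the tensor product of the Virasoro and Heisenberg spaces, as the latter is finite dimensional. The three Virasoro factors are $M(h_1)$, $M(h_2)$ and some $L(1,n^2)$, in some order, and all are self-contragredient. By (F1), (F3) and Lemma \ref{lem:generic}, the Virasoro space is zero. This is a contradiction.

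So we are in case (A), with $T=S^c$ and $W_3$ in $\langle V'\rangle$. The space
\[
E=\cV^{V'}_{W_1,W_2}\cong\Hom_V(W_1,W_2')
\]
is finite dimensional, and $V'$ is simple. Hence $E^*\otimes V'$ is a tensor product of $W_1$ and $W_2$ in $\cC$. For all other non-empty $S$ and $T$, the tensor product is zero. Also $\cC_\emptyset=\langle V\rangle$, and we choose $V\tens W=W=W\tens V$ with intertwining operators $Y_W$ and $\Omega Y_W$. Then $l_W$, $r_W$, $\cR_{V,W}$ and $\cR_{W,V}$ are identities. By additivity, and because $\cC$ is closed under quotients, (T1) holds.

Put $\cC_+=\bigoplus_{S\neq\emptyset}\cC_S$. We have shown that $\cC_+\tens\cC_+\subseteq\cC_{123}$ and $\cC_{123}\tens\cC_+=0=\cC_+\tens\cC_{123}$ in case (A), and that $\cC_+\tens\cC_+=0$ in case (B). So both triple tensor products of three modules in $\cC_+$ are zero, and (T2) and (T3) are trivial for such inputs.

By additivity, it remains to treat the case that one input is $V$. Both triple tensor products then equal the tensor product of the other two inputs. Let $\cY$ be its intertwining operator, and put $z_0=z_1-z_2$. Conditions (T2) and (T3), with $\cA$ the identity, say that the two sides of each of the following equations converge and agree:
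\begin{align*}
Y(v,z_1)\cY(w,z_2)\til{w}&=\cY(Y(v,z_0)w,z_2)\til{w},\\
\cY(w,z_1)Y(v,z_2)\til{w}&=\cY\big(e^{z_0L(-1)}Y(v,-z_0)w,z_2\big)\til{w},\\
\cY(w,z_1)e^{z_2L(-1)}Y(v,-z_2)\til{w}&=e^{z_2L(-1)}Y(v,-z_2)\cY(w,z_0)\til{w}.
\end{align*}
These are the usual duality properties of $\cY$. By the Jacobi identity, a matrix coefficient of $Y(v,y_2)\cY(w,y_1)\til{w}$ is the expansion of a finite sum of terms $y_1^s(\log y_1)^ky_2^i(y_1-y_2)^j$ with $i,j\in\mathbb{Z}$. By the Jacobi identity and $L(-1)$-conjugation, the two sides of each equation are the expansions of one such sum in the regions $|z_1|>|z_2|>0$ and $|z_2|>|z_0|>0$. The sum is evaluated at $(y_1,y_2)=(z_2,z_1)$, $(z_1,z_2)$ and $(z_0,-z_2)$ respectively. Naturality of $\cA$ is clear, as homomorphisms preserve the decomposition of $\cC$ and $\operatorname{End}_V(V)=\CC$.

For (T4), the triangle identity is now trivial. The pentagon and hexagon identities are trivial when one argument is $V$. When all arguments lie in $\cC_+$, they are equations between maps of zero modules. The balancing identity follows from \eqref{eqn:lrR} and the $L(0)$-conjugation formula.
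\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Only statement (3) remains. For $i=1,2$, let $W_i=M(h_i)\otimes F_{\lambda_i}$, a simple module in $\cC$, and let $w_i=v_{h_i}\otimes u_{\lambda_i}$. By Lemma \ref{lem:logs}, the module $X_n=Z_n\otimes F_{\lambda_1+\lambda_2}$ is in $\ind(\cC)$, and
\[
\cY_n=\cY^{(n)}\otimes\cY_{\lambda_1,\lambda_2}
\]
is an intertwining operator of type $\binom{X_n}{W_1\,W_2}$. The coefficient of $x^{\lambda_1\lambda_2-h_1-h_2}$ in $\cY_n(w_1,x)w_2$ has degree at least $n-1$ in $\log x$.

Suppose that $(X,\cY)$ is a tensor product of $W_1$ and $W_2$ in $\ind(\cC)$. Then every $\cY_n$ is the composite of $\cY$ with a homomorphism. So the coefficient of $x^{\lambda_1\lambda_2-h_1-h_2}$ in $\cY(w_1,x)w_2$ is a polynomial in $\log x$ of degree at least $n-1$ for every $n$. This is impossible.
\end{proof}

\begin{rem}
The logarithms are needed only to rule out every tensor product in $\ind(\cC)$. The image condition fails already for the non-logarithmic operator $\cY_1$, which is non-zero although $W_1\tens W_2=0$ in $\cC$. In case (A), Theorem \ref{thm:sep}(1) shows that $\sep(\cC)$ is nevertheless a vertex tensor category extending $\cC$.
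\end{rem}

\end{document}
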